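# Robust compressive phase retrieval in sublinear time, without phase assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nakos obtained the $\ell_\infty/\ell_2$ guarantee from phaseless measurements in sublinear time. They assumed exact measurements, and that the phases of the heavy coordinates lie in a known, well-separated finite set. We remove both assumptions. With $O(k\log n)$ measurements and $k\operatorname{polylog}n$ time, we handle arbitrary complex signals, adversarial noise, and a constant fraction of arbitrarily corrupted measurements. The main tool is a fast matrix with $O(d)$ rows from which every vector in $\mathbb C^d$ can be robustly recovered in nearly linear time. We also recover all $k$-sparse vectors deterministically from $8k-4$ magnitudes in $\tilde O(k)$ arithmetic operations. This answers the first two open questions of Li and Nakos.

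## 1. Introduction

We write $\|\cdot\|$ for the Euclidean or operator norm, and $|v|$ for the entrywise modulus. The vector $v_S$ is $v$ with the entries outside $S$ zeroed, and $v_{-s}$ is $v$ with its $\lfloor s\rfloor$ largest entries in modulus zeroed. Put $\operatorname{dist}(u,v)=\min_\theta\|u-e^{\mathrm i\theta}v\|$. The task is to approximate $x\in\mathbb C^n$, up to a global phase, from $|\Phi x|+\nu$.

Time is measured in unit-cost real arithmetic, with square roots and roots of unity available. The decoder has random access to the tables that define $\Phi$.

### Previous results

Li and Nakos [1] achieve
$$\min_\theta\|e^{\mathrm i\theta}x-\hat x\|_\infty\le \|x_{-k}\|/\sqrt k$$
with $O((k/\eta)\log n)$ measurements and $O(k/\eta+k\operatorname{polylog}n)$ time. They require $\nu=0$, and the heavy coordinates must have phases in a known "$\eta$-distinct" set. They ask whether general phases can be handled. They also ask whether all $k$-sparse signals can be recovered from $O(k)$ measurements in $\tilde O(k)$ time.

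Other sublinear-time schemes treat real signals [2] or exactly sparse signals [3,4], or use $O(k\log^5n)$ measurements for a weaker guarantee [5]. Iwen, Viswanathan and Wang [6] tolerate bounded noise with $O(k\log(n/k))$ measurements, but decode by convex programming. Recent instance-optimality results for Gaussian matrices use either an intractable decoder [7] or at least order $k^2$ measurements [8].

For arbitrary vectors in dimension $d$, $O(d)$ Gaussian measurements tolerate a constant fraction of outliers [9], but reading the matrix takes $\Omega(d^2)$ time. Coded diffraction patterns can be applied quickly, but their known guarantees use at least order $d\log d$ measurements [10].

### New results

**Theorem 1.** For every $c\ge1$ there are $C,\rho>0$ with the following property. For $n\ge2$ and $1\le k\le n$ there are a random $\Phi\in\mathbb C^{m\times n}$ with $m\le Ck\log n$, and a decoder, such that for each $x\in\mathbb C^n$ the following hold with probability at least $1-n^{-c}$ over $\Phi$.

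- The columns of $\Phi$ have norm at most $1$.
- For every $\nu\in\mathbb R^m$ and integer $T\ge1$, the decoder runs on $|\Phi x|+\nu$ in time $Tk\operatorname{polylog}n$. With probability at least $1-n^{-c}$ over its own coins, it returns a $5k$-sparse $\hat x$ such that $e^{\mathrm i\theta}x-\hat x=u+v$ for some $\theta$, where
$$\|u\|_\infty\le\frac{\|x_{-k}\|}{\sqrt k},\qquad \|v\|\le\mathcal E:=C\|\nu_{-\rho m}\|+2^{-T}\min\{\|\nu\|,\|x\|\}.$$

For $\nu=0$, take $T=1$ and draw the coins together with $\Phi$. This gives the main theorem of [1] for all complex signals, with no dependence on $\eta$.

In general the noise may depend on $\Phi$ and $x$, and its $\rho m$ largest entries may be arbitrary. The number of rows is optimal for $k\le n^{1-\Omega(1)}$, even for linear measurements (see [1]). An error of order $\|\nu\|$ is unavoidable, because noise of norm $t$ can make $te_1$ look like $0$.

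**Corollary 2.** Let $0<\varepsilon<1$ and $k\le n/2$. In the setting of Theorem 1, $O((k/\varepsilon)\log n)$ measurements and $T(k/\varepsilon)\operatorname{polylog}n$ time give a $2k$-sparse $\hat x$ with $\operatorname{dist}(\hat x,x)\le(1+\varepsilon)\|x_{-k}\|+2\mathcal E$.

The main ingredient needs no sparsity.

**Theorem 3.** There are absolute constants $C,\rho_0>0$ with the following property. For $d\ge2$ and $e^{-d}\le\delta\le1/2$ there is a random $B\in\mathbb C^{M\times d}$, with $d\le M\le Cd$, that can be applied in time $d\operatorname{polylog}(d/\delta)$. With probability at least $1-\delta$, we have $\|B\|\le2$ and the following holds for all $z,w'\in\mathbb C^d$, $\nu\in\mathbb R^M$ and integers $T\ge1$.

Given $|Bz|+\nu$ and the hint $w'$, a decoder runs in time $Td\operatorname{polylog}(d/\delta)$. With probability at least $1-\delta$ over its coins, it returns $\hat z$ with
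$$\operatorname{dist}(\hat z,z)\le C\|\nu_{-\rho_0M}\|+2^{-T}\min\{\|z\|,\operatorname{dist}(w',z)\}.$$

The hint is optional, since one may take $w'=0$. To my knowledge, no earlier scheme combines $O(d)$ measurements, nearly linear time and a dimension-free stability constant, even without outliers.

**Theorem 4.** Suppose the measurements are exact.

(a) For $k\le n/2$ and each $x\in\mathbb C^n$, the guarantee $\operatorname{dist}(\hat x,x)\le(1+\varepsilon)\|x_{-k}\|$ can be met with probability $4/5$, using $m=O((k/\varepsilon)\log(n/k))$ magnitudes and $O(m\log(mn))$ time.

(b) There are an explicit matrix with $8k-4$ rows and a deterministic decoder that recover every $k$-sparse $x\in\mathbb C^n$, up to phase, in time $O(k\log^2(2k)\log n)$.

Part (a) matches the lower bound for linear measurements [11], in the range where that bound applies. Theorem 4 is algebraic, and I claim no numerical stability for it.

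As in [5,6], we compose a phase retrieval matrix with a linear sketch. For exact measurements, this removes the phase assumption with little work (Section 7). Most of the paper is devoted to making both stages fast and robust with only a constant-factor loss in rows. Constants are not optimized, and notation is local to each section.

## 2. Cited tools

A standard complex Gaussian has $\mathbb E|g|^2=1$. We use the following facts.

**(T1) Concentration.** If $f$ is an $L$-Lipschitz function of a standard complex Gaussian vector, then $\Pr[f>\mathbb Ef+t]\le e^{-t^2/L^2}$.

**(T2) Random directions.** If $g$ is uniform on the unit sphere of $\mathbb C^d$, then $|g^*z|\ge\sqrt{\delta/d}\,\|z\|$ with probability at least $1-\delta$.

**(T3) Restricted isometry** ([12], [13, Theorem 12.32]). Let $F'$ consist of $t\le M$ independent uniform rows of the unitary $M\times M$ Fourier matrix, where $t\ge Cs\ln^4(M/\delta)$. With probability at least $1-\delta$, every $s$-sparse $v$ satisfies $\|F'v\|^2\le(2t/M)\|v\|^2$.

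**(T4) Gaussian matrices** ([14, Theorem 3.1]). Let $G$ be an $M\times M$ matrix of independent centered Gaussians. Suppose the variances are at most $\sigma_*^2$ and sum to at most $1$ in each row and column. Then $\mathbb E\|G\|\le C(1+\sigma_*\sqrt{\ln M})$. The complex case follows by taking real and imaginary parts.

**(T5) List recovery** ([15], in the form of [16, Theorem 3.6]). There are absolute constants $\alpha\in(0,1)$ and $C$ with the following property. For $L\le\log n$ and any maps $g_1,\dots,g_L:[n]\to[Y]$, one can construct maps $e_1,\dots,e_L:[n]\to[Z]$, with $Z\le(n^{1/L}Y)^C$, and a $\operatorname{poly}(Y,\log n)$-time algorithm. Given any $f_1,\dots,f_L:[Y]\to[Z]$, the algorithm lists $O(Y)$ indices. The list contains every $i$ such that $f_j(g_j(i))=e_j(i)$ for at least $(1-\alpha)L$ values of $j$.

## 3. A fast matrix with Gaussian marginals

Call $B\in\mathbb C^{M\times d}$ **$\epsilon$-Gaussian** if the following holds for every orthonormal pair $a,b\in\mathbb C^d$. A uniform index $I\in[M]$ can be coupled with a standard complex Gaussian vector $(g,g')$ so that
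$$X=\sqrt M(Ba)_I,\quad X'=\sqrt M(Bb)_I\qquad\text{satisfy}\qquad \mathbb E|X-g|^2+\mathbb E|X'-g'|^2\le\epsilon^2 .$$
Equivalently, the law of $(X,X')$ is within $\epsilon$ of the Gaussian law in the Wasserstein distance $W_2$. Bartl and Mendelson [17] study properties of this kind for matrices with independent rows.

Since $\mathbb E|g|^4=2$, such a matrix satisfies, for all $h$ and all $S\subseteq[M]$,
$$\big|\|Bh\|-\|h\|\big|\le\epsilon\|h\|,\qquad \|(Bh)_S\|\le\big(\epsilon+(2|S|/M)^{1/4}\big)\|h\|. \tag{1}$$

**Proposition 5.** Fix $\epsilon\in(0,1)$. For $d\ge2$ and $e^{-d}\le\delta\le1/2$, there is a random $B$ with $M=O_\epsilon(d)$ rows that is $\epsilon$-Gaussian with probability at least $1-\delta$. Both $B$ and $B^*$ can be applied in time $O_\epsilon(d\log^{11}(d/\delta))$.

The matrix is a Fourier map followed by a sparse Gaussian matrix, as in the transform of Ailon and Chazelle [18]. Its sparsity pattern is a random Cayley graph [19].

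**Proof.** Let $\zeta=\epsilon/C_1$ for a large absolute constant $C_1$, and let $K$ be large in terms of $\zeta$. Let $M\in[Kd,2Kd)$ be a power of two, and put
$$\kappa=2\sqrt{d/M}\le\zeta,\qquad \ell=\ln(100M/\delta)\le M.$$
Assume first that $d\ge K'\ell^5$, where $K'$ is large in terms of $K$. For a small absolute constant $c_0$, put
$$s=\lfloor c_0d/\ell^4\rfloor,\qquad s'=\lfloor\kappa^2s/\ell\rfloor\ge1,\qquad\lambda=\frac{\kappa^2s}{2M\ell}.$$

*Step 1: construction.* Sample $2d$ rows of the unitary Fourier matrix. Fewer than $d$ of them are distinct with probability at most $4^d(2d/M)^d\le\delta/10$. Let $U^*$ consist of $d$ distinct sampled rows. Then $U$ is an $M\times d$ isometry whose rows have squared norm $d/M$. By (T3) and duality, except with probability $\delta/100$,
$$\|(Uh)_S\|\le\kappa\|h\|\quad\text{for all }h\text{ and all }|S|\le s. \tag{2}$$

Let $\mu$ be the empirical distribution of $\lceil4\ell/\lambda^2\rceil=O_\epsilon(\ell^{11})$ uniform elements of $\mathbb Z_M$. By Hoeffding's inequality, except with probability $4Me^{-\ell}$, every nontrivial character has $\mu$-average at most $\lambda$ in modulus. Fourier inversion then gives $\max\mu\le1/M+\lambda\le2/\ell$.

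Fix such $U$ and $\mu$. Let $G$ have independent centered complex Gaussian entries, with $G_{ij}$ of variance $\mu(j-i)$. Set
$$B=GU.$$
The time bound follows from the FFT and the sparsity of $G$. By (T4) and (T1), except with probability $e^{-\ell}$, we have $\|G\|\le C_0$ for an absolute constant $C_0$.

*Step 2: very small sets of rows carry little mass.* Fix an $s'$-sparse unit vector $w$. The entries of $G^*w$ are independent Gaussians with variances $p_j$ summing to $1$. The set $S=\{j:p_j>1/s\}$ has size at most $s$. By (2), $\|U^*(G^*w)_S\|\le\kappa\|G\|$.

The quantity $\|U^*(G^*w)_{S^c}\|$ has second moment at most $d/M\le\kappa^2$. It is an $s^{-1/2}$-Lipschitz function of a standard Gaussian vector. So it exceeds $3\kappa$ with probability at most $e^{-4\kappa^2s}$.

Take a $\frac12$-net of the unit sphere on each support of size $s'$. These nets have at most $(25M)^{s'}\le e^{\kappa^2s}$ points in total. By a union bound and duality, with additional failure probability at most $e^{-3\kappa^2s}\le e^{-\ell}$,
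$$\|(Bh)_E\|\le2(C_0+3)\kappa\|h\|\quad\text{for all }h\text{ and all }|E|\le s'. \tag{3}$$

*Step 3: one orthonormal pair.* Fix $a,b$ and let $V=U[a\ b]$. Obtain $V'$ by zeroing the rows of $V$ with squared norm above $2/s$. There are at most $s$ such rows, so $\|V-V'\|\le\kappa$ by (2).

Write the rows of $V'$ as vectors $v_j\in\mathbb C^2$. The rows of $\sqrt M\,GV'$ are independent complex Gaussian vectors, with covariances
$$\Sigma_i=M\sum_j\mu(j-i)v_jv_j^*.$$
Their average $\bar\Sigma=\sum_jv_jv_j^*$ satisfies $\|\bar\Sigma-\mathrm{Id}\|\le\kappa^2$. By Parseval's identity,
$$\sum_i\|\Sigma_i-\bar\Sigma\|_F^2\le\lambda^2M^2\sum_j\|v_j\|^4\le\frac{4\lambda^2M^2}{s}=\frac{\kappa^4s}{\ell^2}.$$
Hence $E=\{i:\|\Sigma_i-\bar\Sigma\|>\kappa\}$ has size at most $s'$. For $i\notin E$ we have $\|\Sigma_i^{1/2}-\mathrm{Id}\|\le2\kappa$. The set $E$ does not depend on $G$.

Enlarging the probability space if necessary, write row $i$ of $\sqrt M\,GV'$ as $\Sigma_i^{1/2}\Gamma_i$, where the $\Gamma_i$ are independent standard Gaussians in $\mathbb C^2$. Let $\Gamma$ be the matrix with these rows. Consider three $M^{-1/2}$-Lipschitz functions of $\Gamma$:

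- $\|\Gamma\|_F/\sqrt M$, whose mean is at most $\sqrt2$;
- $\|\Gamma_E\|_F/\sqrt M$, whose mean is at most $\sqrt2\kappa$;
- the $W_2$ distance between the empirical law of the $\Gamma_i$ and the Gaussian law.

The mean of the third tends to $0$ as $M\to\infty$ [20], so it is at most $\zeta$ when $K$ is large. Except with probability $3e^{-\zeta^2M}$, none of the three exceeds its mean by more than $\zeta$. If (3) and $\|G\|\le C_0$ also hold, then
$$\Big\|B[a\ b]-\frac{\Gamma}{\sqrt M}\Big\|_F\le\|G(V-V')\|_F+\|(B[a\ b])_E\|_F+\frac{\|\Gamma_E\|_F+2\kappa\|\Gamma\|_F}{\sqrt M}=O(\zeta).$$
So the law of $(X,X')$ is within $O(\zeta)$ of the Gaussian law, with an absolute implied constant.

*Step 4: all pairs.* The orthonormal pairs have a $\zeta$-net of size at most $(4/\zeta)^{4d}$ in Frobenius norm. For large $K$,
$$3(4/\zeta)^{4d}e^{-\zeta^2M}\le e^{-d}/10\le\delta/10.$$
So Step 3 holds on the whole net. Since $\|B\|\le C_0$, it extends to all pairs with additional error $C_0\zeta$. For large $C_1$, the matrix is $\epsilon$-Gaussian. The failure probabilities sum to less than $\delta$.

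Finally, if $d<K'\ell^5$, let $B$ have independent complex Gaussian entries of variance $1/M$. Multiplication costs $O_\epsilon(d\ell^5)$, and $\|B\|=O(1)$ except with probability $e^{-M}$. For each pair, $\sqrt M\,B[a\ b]$ is exactly a standard Gaussian matrix $\Gamma$. The $W_2$ bound in Step 3 and the net in Step 4 therefore apply directly. ∎

## 4. Decoding: proof of Theorem 3

We use a spectral initialization [21] followed by a trimmed amplitude iteration, in the spirit of [22]. The analysis uses only the $\epsilon$-Gaussian property.

Let $B$ be $\epsilon$-Gaussian and $y=|Bz|+\nu$. Put $s=\lfloor\epsilon M\rfloor$ and $\eta=\|\nu_{-s}\|$. Let $O$ index the $s$ largest entries of $\nu$. With $\operatorname{sgn}t=t/|t|$ and $\operatorname{sgn}0=1$, define
$$w^+=w-B^*\big(\operatorname{sgn}(Bw)\odot(|Bw|-y)_{-s}\big), \tag{4}$$
where $\odot$ is the entrywise product.

**Lemma 6.** There is an absolute constant $\gamma\in(0,1/4]$ such that, if $\epsilon\le\gamma$, $z\ne0$ and $\operatorname{dist}(w,z)\le\gamma\|z\|$, then
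$$\operatorname{dist}(w^+,z)\le\tfrac34\operatorname{dist}(w,z)+3\eta.$$

**Proof.** Here $o(1)$ denotes a quantity that tends to $0$ with $\gamma$, uniformly in all other data. Rotate $z$ so that $w^*z\ge0$, and let $h=w-z$. Then $\|h\|=\operatorname{dist}(w,z)\le2\gamma\|w\|$.

Define the real-linear map $Jq=\operatorname{Re}(\overline{\operatorname{sgn}(Bw)}\odot Bq)$. Its real adjoint is $J^\top v=B^*(\operatorname{sgn}(Bw)\odot v)$. With $e=|Bw|-y$,
$$w^+-z=(\mathrm{Id}-J^\top J)h+J^\top(Jh-e_{-s}). \tag{5}$$

*The linear term.* We have $J(\mathrm iw)=0$. So $J^\top J$ preserves the real orthogonal complement $\mathcal H$ of $\mathrm iw$, and $h\in\mathcal H$. Every unit $q\in\mathcal H$ has the form $\alpha a+\beta b$, where $a=w/\|w\|$, the pair $a,b$ is orthonormal, and $\alpha,\beta$ are real. In the coupling for this pair,
$$\|Jq\|=\big\|\operatorname{Re}\big(\overline{\operatorname{sgn}X}\,(\alpha X+\beta X')\big)\big\|_{L^2}.$$

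Replacing $\alpha X+\beta X'$ by $\alpha g+\beta g'$ changes this by at most $\epsilon$. Also
$$|\operatorname{sgn}X-\operatorname{sgn}g|\le\min\{2,\,2|X-g|/|g|\},$$
and the right side is $o(1)$ in $L^4$. By Hölder's inequality we may therefore replace $\operatorname{sgn}X$ by $\operatorname{sgn}g$ at cost $o(1)$. This gives $\|Jq\|^2=\alpha^2+\beta^2/2+o(1)$, and hence
$$\|(\mathrm{Id}-J^\top J)h\|\le(\tfrac12+o(1))\|h\|.$$

*The linearization error.* Let $f=|Bw|-|Bz|$. Entrywise, $|f|$ and $|Jh|$ are at most $|Bh|$. Let $S_0=\{i:|(Bh)_i|>\sqrt\gamma\,|(Bw)_i|\}$. Every $i\in S_0$ satisfies
$$\sqrt M|(Bw)_i|\le\gamma^{1/4}\|w\|\quad\text{or}\quad\sqrt M|(Bh)_i|>\gamma^{3/4}\|w\|.$$
The first condition holds for $o(1)M$ indices by the coupling. The second holds for $o(1)M$ indices by Markov's inequality. So (1) gives $\|(f-Jh)_{S_0}\|=o(1)\|h\|$.

For $p>0$ and $t\in\mathbb C$ with $|t|\le p/2$,
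$$0\le|p-t|-(p-\operatorname{Re}t)=\frac{(\operatorname{Im}t)^2}{|p-t|+p-\operatorname{Re}t}\le\frac{|t|^2}{p}.$$
Thus $|f-Jh|\le\sqrt\gamma\,|Bh|$ outside $S_0$. Altogether, $\|f-Jh\|=o(1)\|h\|$.

*The trimming error.* We have $e=f-\nu$. Let $S$ index the $s$ entries removed from $e$. Then
$$e_{-s}-f=-f_{S\cup O}+e_{O\setminus S}-\nu_{(S\cup O)^c}.$$
Since $|O\setminus S|=|S\setminus O|$, the choice of $S$ gives $\|e_{O\setminus S}\|\le\|e_{S\setminus O}\|\le\|f_S\|+\eta$. By (1),
$$\|e_{-s}-f\|\le2\|(Bh)_{S\cup O}\|+2\eta=o(1)\|h\|+2\eta.$$

Insert the three bounds in (5), use $\|J\|\le1+\epsilon$, and take $\gamma$ small. ∎

Let $\sigma=\|y_{-s}\|$. We always have
$$\sigma\le\|y_{O^c}\|\le(1+\epsilon)\|z\|+\eta. \tag{6}$$

**Lemma 7.** Let $\epsilon$ be a sufficiently small absolute constant, and suppose $\eta<\epsilon\|z\|$. Then $0.9\|z\|\le\sigma\le1.1\|z\|$. Using $O(\log(d/\delta))$ multiplications by $B$ and $B^*$, one finds with probability at least $1-\delta$ a vector $w_0$ with $\operatorname{dist}(w_0,z)\le\gamma\|z\|/10$.

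**Proof.** Now $o(1)$ refers to $\epsilon\to0$. Scale so that $\|z\|=1$. If $S$ indexes the entries removed from $y$, then $\sigma\ge\|(Bz)_{(S\cup O)^c}\|-\eta$. With (1) and (6), this gives $\sigma=1+o(1)$.

Let $\psi(t)=\min\{|t|,1\}$, and define the positive semidefinite matrix
$$Q=B^*\operatorname{diag}\big(\psi(\sqrt M\,y_i/\sigma)\big)B.$$
Write a unit vector as $q=\alpha z+\beta b$, with $z,b$ orthonormal, and use the coupling for this pair.

We have $\Pr[I\in O]\le\epsilon$ and $\mathbb E[M\nu_I^2\mathbf 1_{I\notin O}]\le\epsilon^2$. So $\sqrt M\,y_I/\sigma-|g|$ tends to $0$ in probability, uniformly in all data. Since $\psi$ is bounded and Lipschitz, $\psi(\sqrt M\,y_I/\sigma)-\psi(|g|)$ is $o(1)$ in $L^2$. Therefore
$$q^*Qq=\mathbb E\big[\psi(|g|)\,|\alpha g+\beta g'|^2\big]+o(1)=c_1+c_2|\alpha|^2+o(1),$$
where $c_1=\mathbb E\psi(|g|)$ and $c_2=\operatorname{Cov}(\psi(|g|),|g|^2)$. We have $c_2>0$, because both variables are nonconstant increasing functions of $|g|$.

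Thus $\|Q-c_1\mathrm{Id}-c_2zz^*\|=o(1)$. The top eigenvector of $Q$ is within $o(1)$ of $z$ up to phase. The ratio of the top two eigenvalues is bounded away from $1$. By (T2), $O(\log(d/\delta))$ power iterations from a uniform unit vector approximate the top eigenvector within $\gamma/100$, with probability at least $1-\delta$. Multiply the normalized result by $\sigma$. ∎

**Proof of Theorem 3.** Fix $\epsilon\le\gamma/12$ as in Lemma 7. Let $\rho_0=\epsilon$, and take $B$ from Proposition 5. The decoder is as follows.

1. Compute $\sigma$ and $w_0$. If this requires division by zero, output $0$.
2. Start from $w'$ if $\operatorname{dist}(w',w_0)\le\gamma\sigma/2$, and from $w_0$ otherwise.
3. Apply (4) $3T$ times.
4. Output the result if its norm is at most $2\sigma$, and output $0$ otherwise.

The running time is as claimed. If $\eta\ge\epsilon\|z\|$, then by (6) the error is at most $2\sigma+\|z\|\le(5/\epsilon+2)\eta$.

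Otherwise, assume the conclusion of Lemma 7. If the hint is accepted, then $\operatorname{dist}(w',z)\le0.65\gamma\|z\|$. If it is rejected, then $\operatorname{dist}(w',z)\ge0.35\gamma\|z\|\ge\operatorname{dist}(w_0,z)$. In both cases the starting error is at most $\min\{\gamma\|z\|,\operatorname{dist}(w',z)\}$.

Since $3\eta\le\gamma\|z\|/4$, Lemma 6 applies at every step. The final error is at most $12\eta$ plus $2^{-T}$ times the starting error. The final iterate has norm at most $(1+\gamma)\|z\|\le2\sigma$, so it is output. ∎

## 5. Heavy hitters under adversarial noise

We need a linear sketch that tolerates noise chosen after the sketch is drawn. The construction combines CountSketch [23] with the code of [15]. An expansion argument controls the noise.

**Proposition 8.** Fix $c\ge1$. There are a random $A\in\mathbb R^{d\times n}$, with unit columns and $d=O(k\log n)$, and a deterministic $k\operatorname{polylog}n$-time algorithm with the following property. For each $x\in\mathbb C^n$, with probability at least $1-n^{-c}$, for all $\theta$ and all $\xi\in\mathbb C^d$, the algorithm maps $e^{\mathrm i\theta}Ax+\xi$ to a $5k$-sparse $\hat x$ with
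$$e^{\mathrm i\theta}x-\hat x=u+v,\qquad\|u\|_\infty\le\tau:=\|x_{-k}\|/\sqrt k,\qquad\|v\|=O(\|\xi\|).$$

**Proof.** Every event below is unchanged when $x$ is multiplied by a phase, so we take $\theta=0$.

Let $H=\{i:|x_i|>\tau/2\}$. Give each $i\in H$ the weight $\omega_i=1$. Give every other index the weight $4|x_i|^2/\tau^2$, read as $0$ if $\tau=0$. The $k$ largest coordinates have total weight at most $k$, and the rest at most $4k$. Hence $|H|\le\omega([n])\le5k$.

*Tables.* Let $W=2^{32}k$. A table has a labelling $\chi:[n]\to\mathcal S$ and a depth $r$ divisible by $8$. For each $a\in[r]$, draw a uniform function $h_a:\mathcal S\to[W]$ and uniform signs $\sigma_{a,i}$, all independently. Cell $(a,b)$ stores
$$\sum_{i:\,h_a(\chi(i))=b}\sigma_{a,i}x_i.$$
A label $t$ *reads* the $r$ cells $(a,h_a(t))$. Given noise $\xi$ on the cells, let $q(t)$ be the $(r/4)$-th largest noise modulus among the cells read by $t$.

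**Claim A.** *Fix $\mathcal S'\subseteq\mathcal S$ with $e|\mathcal S'|\le5k\,2^r$. With probability at least $1-2^{-r}$, for all $\xi$ and all $P\subseteq\mathcal S'$ with $|P|\le5k$,*
$$\sum_{t\in P}q(t)^2\le8\|\xi\|^2/r.$$

To prove this, fix $p\le5k$ labels and reveal their $rp$ readings in order. Each reading repeats an earlier cell with conditional probability at most $p/W$. The probability of at least $rp/8$ repeats is at most
$$(8ep/W)^{rp/8}\le\big(2^{-3r}p/(5k)\big)^p.$$
There are at most $(5k\,2^r/p)^p$ sets of $p$ labels in $\mathcal S'$. So, except with probability $\sum_{p\ge1}4^{-rp}\le2^{-r}$, every such set has fewer than $rp/8$ repeats.

On this event, if $p$ labels of $P$ have $q\ge\lambda$, then at least $rp/4-rp/8$ distinct cells have noise of modulus at least $\lambda$. Integrating against $2\lambda\,d\lambda$ proves the claim.

**Claim B.** *Fix $i$ and $t$ with $\omega(\chi^{-1}(t)\setminus\{i\})\le2^{-15}$. With probability at least $1-2^{-r}$, for all $\xi$, more than half of the noisy cells read by $t$ are within $\tau/16+q(t)$ of $\sigma_{a,i}x_i\mathbf 1[\chi(i)=t]$.*

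Without noise, the difference in repetition $a$ is a signed sum over a random set $J$. This set is independent of the signs, and
$$\mathbb E\,\omega(J)\le2^{-15}+5k/W\le2^{-14}.$$
Given $J$, the sum exceeds $\tau/16$ in modulus with probability at most $64\,\omega(J)$. This is trivial if $J$ meets $H$ or $\tau=0$, and is Chebyshev's inequality otherwise.

So the repetitions fail independently, each with probability at most $2^{-8}$. At least $r/4$ of them fail with probability at most $2^r2^{-2r}$. Fewer than $r/4$ of the cells have noise above $q(t)$, and the claim follows.

*The sketch.* Assume for now that $n$ is large in terms of $c$. Take $\alpha$ from (T5), and let $b$ be a large integer depending on $c$ and $\alpha$. Put
$$\ell=\lceil\log_2n\rceil,\qquad L=\lceil\ell/\log_2\ell\rceil,\qquad Y=2^{15}\ell^{b+2}.$$
Draw independent uniform maps $\pi:[n]\to[k]$ and $g_1,\dots,g_L:[n]\to[Y]$. Obtain $e_1,\dots,e_L$ and $Z=\ell^{O(1)}$ from (T5). The sketch consists of the following tables, with independent randomness.

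- For each $j\in[L]$, an *identification table* with labels $\chi_j(i)=(\pi(i),g_j(i),e_j(i))$. Its depth $r=\Theta(\log\ell)$ satisfies $2^r\ge3Z\ell^b$.
- One *estimation table* with labels $\chi(i)=i$. Its depth $R=\Theta(\log n)$ satisfies $2^R\ge n^{c+3}$.

There are $(Lr+R)W=O(k\log n)$ rows. Each column has squared norm $Lr+R=\Theta(\log n)$. We analyze this unnormalized matrix and prove $\|v\|^2=O(\|\xi\|^2/\log n)$, which suffices.

*The algorithm.*

1. In each identification table, score every label by the median modulus of the cells it reads.
2. For each $j\in[L]$ and $(p,y)\in[k]\times[Y]$, let $f_{p,j}(y)$ be the third entry of a highest-scoring label that begins with $(p,y)$.
3. For each $p$, apply (T5) to $f_{p,1},\dots,f_{p,L}$. Let $\mathcal C$ be the union of the lists.
4. For each $i\in\mathcal C$, multiply its estimation cells by the signs $\sigma_{a,i}$. Take medians of the real and imaginary parts to obtain $\tilde x_i$.
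5. Keep the $5k$ largest estimates, or all of them if there are fewer.

The time is $k\operatorname{polylog}n$, since each identification table has $kYZ$ labels.

*The good event.* By a Chernoff bound, every class of $\pi$ has weight at most $\ell^2$, except with probability $k2^{-\ell^2}$. Fix such a $\pi$.

Call $i\in H$ *isolated in $j$* if the other indices with the same pair $(\pi(i),g_j(i))$ have total weight at most $2^{-15}$. By Markov's inequality this fails with probability at most $\ell^{-b}$, independently over $j$.

Now fix all the $g_j$, and hence all the labellings. Call $j$ *good for $i$* if:

- $i$ is isolated in $j$;
- Claim B holds in table $j$ for $i$ and each of the $Z$ labels beginning with $(\pi(i),g_j(i))$;
- Claim A holds in table $j$ for the set of labels beginning with $(\pi(i'),g_j(i'))$ for some $i'\in H$.

The last set has size at most $5kZ$. Given isolation, the last two conditions fail with probability at most $(Z+1)2^{-r}\le\ell^{-b}$, again independently over $j$.

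Since $\ell^L\ge n$, more than $\alpha L/2$ tables fail to be good for $i$ with probability at most
$$2\cdot2^L\ell^{-b\alpha L/4}\le n^{-c-3}.$$
Assume that this happens for no $i\in H$. In the estimation table, assume Claim A for $\mathcal S'=[n]$, and Claim B for every $t=i$. The total failure probability is at most $n^{-c}$. From now on $\xi$ is arbitrary.

*Missed heavy coordinates.* Suppose $j$ is good for $i$, but step 2 selects a label $t\ne\chi_j(i)$ for the pair $(\pi(i),g_j(i))$. Claim B gives
$$|x_i|-\tau/16-q(\chi_j(i))\le\tau/16+q(t).$$
Since $|x_i|>\tau/2$, one of these two labels has $q\ge|x_i|/3$.

Distinct isolated members of $H$ have distinct pairs $(\pi(i),g_j(i))$. By Claim A, the sum of $|x_i|^2$ over all such $i$ is at most $72\|\xi_j\|^2/r$, where $\xi_j$ is the noise in table $j$. By (T5), each $i\in H\setminus\mathcal C$ is counted in at least $\alpha L/2$ tables. Therefore
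$$\|x_{H\setminus\mathcal C}\|^2\le\frac{144\|\xi\|^2}{\alpha Lr}. \tag{7}$$

*Estimation and pruning.* For $i\in\mathcal C$, Claim B gives $|\tilde x_i-x_i|\le\tau/4+2q(i)$. Let $S$ be the set kept in step 5. The error $|x_i-\hat x_i|$ is bounded as follows.

- For $i\in S$, it is at most $\tau/4+2q(i)$.
- For $i\notin S\cup H$, it is at most $\tau/2$.
- On $H\setminus\mathcal C$, it is controlled by (7).
- If $(H\cap\mathcal C)\setminus S$ is nonempty, then $|S|=5k\ge|H|$. So there is an injection $i\mapsto i'$ from this set into $S\setminus H$. From $|\tilde x_i|\le|\tilde x_{i'}|$ we get $|x_i|\le\tau+2q(i)+2q(i')$.

Apply Claim A to $S$ and to $H$, and add (7). This yields
$$\sum_i\big(|x_i-\hat x_i|-\tau\big)_+^2=O(\|\xi\|^2/\log n),$$
which gives the required decomposition.

If $n$ is bounded in terms of $c$, take $A=\mathrm{Id}$. The pruning argument then applies with $\mathcal C=[n]$ and $q(i)=|\xi_i|$. ∎

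## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Let $\delta=n^{-c-2}$. Take $A$ from Proposition 8 with failure probability $\delta$. Add zero rows if needed, so that $d\ge\max\{2,\ln(1/\delta)\}$. Take $B$ from Theorem 3.

The hint comes from interference with a reference value, as in holography. Draw an independent uniform unit vector $g\in\mathbb C^d$. For $z\in\mathbb C^d$, put $r=g^*z/\sqrt d$ and
$$Dz=\big(r,\ (z_j)_j,\ (r+z_j)_j,\ (r-\mathrm iz_j)_j\big)\in\mathbb C^{3d+1}.$$
Then $\|D\|^2\le10$. Define
$$\Phi=\frac14\begin{pmatrix}B\\ D\end{pmatrix}A.$$
It has $m\le5M=O(k\log n)$ rows. Its columns have norm at most $1$ whenever $\|B\|\le2$.

Let $z=Ax$, so that $\|z\|\le\sqrt n\|x\|$. By (T2), with probability at least $1-\delta$ we have $|r|\ge\beta\|z\|$, where $\beta=\sqrt\delta/d$. Assume this event and the good events for $A$ and $B$. The total failure probability is at most $3\delta\le n^{-c}$.

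For $r\ne0$, polarization gives
$$\overline{\operatorname{sgn}r}\;z_j=\frac{\big(|r+z_j|^2-|r|^2-|z_j|^2\big)+\mathrm i\big(|r-\mathrm iz_j|^2-|r|^2-|z_j|^2\big)}{2|r|}.$$
Multiply the data by $4$, so that the noise is $\nu'=4\nu$. Let $w'$ be the result of evaluating this formula on the noisy data, with $w'=0$ if the denominator is not positive.

Suppose $\|\nu'\|<\beta\|z\|/2$. Each numerator then changes by $O(\|z\|\|\nu'\|)$. The denominator changes by at most $2\|\nu'\|$ and remains at least $\beta\|z\|$. Hence $\operatorname{dist}(w',z)=O(\sqrt d\,\|\nu'\|/\beta)$. In the opposite case, $\|z\|\le2\|\nu'\|/\beta$. In both cases,
$$\min\{\|z\|,\operatorname{dist}(w',z)\}\le n^{O(1)}\min\{\|\nu\|,\|x\|\}.$$

Run the decoder of Theorem 3 with hint $w'$ and parameter $T+C'\lceil\log_2 n\rceil$, for a large constant $C'$. With $\rho=\rho_0/5$, it returns $\hat z=e^{\mathrm i\theta}Ax+\xi$, where
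$$\|\xi\|\le O(\|\nu_{-\rho m}\|)+n^{O(1)-C'}\,2^{-T}\min\{\|\nu\|,\|x\|\}.$$
Proposition 8 holds for all $\theta$ and $\xi$ simultaneously, so their dependence on $A$ is harmless. Applying it to $\hat z$ completes the proof. ∎

**Proof of Corollary 2.** We use the exchange argument of [11]. Apply Theorem 1 with sparsity $\min\{n,\lceil5k/\varepsilon\rceil\}$. Put $x'=e^{\mathrm i\theta}x-v$. Then
$$\|x'-\hat x\|_\infty\le\tau:=\sqrt{\varepsilon/(5k)}\,\|x_{-k}\|.$$

Let $S$ index the $2k$ largest entries of $\hat x$, and output $\hat x_S$. Let $S_0$ index the $k$ largest entries of $x'$. Put $t=|S_0\setminus S|$ and $b=\min_{i\in S\setminus S_0}|x'_i|$. Then $|S\setminus S_0|=k+t\ge2t$, and $|x_i'|\le b+2\tau$ on $S_0\setminus S$. Hence
$$\|x'-\hat x_S\|^2\le2k\tau^2+\|x'_{-k}\|^2+t(b+2\tau)^2-2tb^2\le\|x'_{-k}\|^2+10k\tau^2.$$
Since $\|x'_{-k}\|\le\|x_{-k}\|+\|v\|$, we obtain $\operatorname{dist}(\hat x_S,x)\le\sqrt{1+2\varepsilon}\,\|x_{-k}\|+2\|v\|$. ∎

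## 7. Exact measurements: proof of Theorem 4

The measurements in the next lemma, and their injectivity, are due to Philipp [24]. We give a fast decoder. Standard polynomial algorithms are taken from [25].

**Lemma 9.** For $d\ge2$, every $z\in\mathbb C^d$ can be recovered up to phase from $4d-4$ explicit magnitudes in time $O(d\log d)$.

**Proof.** Let $p(t)=\sum_{j<d}z_jt^j$. Measure $|p|$ at the $(2d-1)$-th roots of unity and $|p'|$ at the $(2d-3)$-th roots of unity. Fourier transforms give the Laurent polynomials $P$ and $Q$ that equal $|p|^2$ and $|p'|^2$ on the unit circle. If $P=0$, output $0$.

On the circle, let $W=\bar p\cdot tp'$, viewed as a Laurent polynomial. Then $W-\bar W=tP'$ and $W\bar W=PQ$. So $R=W+\bar W$ satisfies
$$R^2=(tP')^2+4PQ.$$
The constant coefficient of $R$ is $2\sum_jj|z_j|^2$. It is positive unless $p$ is constant, in which case $R=0$. Thus a power-series square root determines $R$, including its sign.

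Write $p=at^vq$ with $q(0)=1$. Then
$$\frac{R+tP'}{2P}=\frac{tp'}{p}=v+\frac{tq'}{q}.$$
Power-series division, integration and exponentiation give $v$ and $q$. The constant coefficient of $P$ equals $\|z\|^2$, and this determines $|a|$. Each step takes $O(d\log d)$ operations, using the FFT and Newton iteration. ∎

**Proof of (a).** Nakos and Song [26] give a random real matrix $A$ with $d=O((k/\varepsilon)\log(n/k))$ rows. For each real $x$, their decoder takes time $O(d\log(n/k))$ and achieves $\|\hat x-x\|\le(1+\varepsilon)\|x_{-k}\|$ with probability $9/10$.

Recover $Ax$ up to phase by Lemma 9, and multiply it by an independent uniform phase. The result is $A(e^{\mathrm i\psi}x)$, where $\psi$ is uniform and independent of $A$. Decode the real and imaginary parts separately. Both succeed with probability at least $4/5$. The claim follows because every $x'\in\mathbb C^n$ satisfies
$$\|(\operatorname{Re}x')_{-k}\|^2+\|(\operatorname{Im}x')_{-k}\|^2\le\|x'_{-k}\|^2.\qquad∎$$

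**Proof of (b).** Apply Lemma 9 to the Prony measurements $z_j=\sum_{a=1}^nx_aa^j$, for $0\le j<2k$. This uses $8k-4$ magnitudes. Absorb the unknown phase into $x$.

The $z_j$ are the first $2k$ coefficients of the expansion at infinity of
$$\sum_a\frac{x_a}{t-a}=\frac{N(t)}{\Lambda(t)},\qquad\Lambda(t)=\prod_{a\in\operatorname{supp}x}(t-a).$$
The fast Euclidean algorithm finds $N$ and $\Lambda$ in $O(k\log^2(2k))$ operations. It remains to find the roots of $\Lambda$. Put
$$f(t)=\frac{\Lambda'(t)^2-\Lambda(t)\Lambda''(t)}{\Lambda(t)^2}=\sum_{a\in\operatorname{supp}x}\frac1{(t-a)^2}.$$

Start from the interval $(\frac12,\frac12+2^{\lceil\log_2n\rceil}]$ and repeatedly bisect all retained intervals. Retain an interval of length $w$ and center $t$ if $\Lambda(t)=0$ or $w^2f(t)\ge4$. Every interval that contains a root is retained.

At any level, the sum of $w^2f(t)$ over the root-free intervals is at most
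$$2k\sum_{j\ge0}(j+\tfrac12)^{-2}=\pi^2k.$$
So at most $k+\pi^2k/4<4k$ intervals are retained. Each level therefore costs $O(k\log^2(2k))$ operations by multipoint evaluation.

After $\lceil\log_2n\rceil$ levels the centers are integers, and we test which of them are roots. Finally, we compute $x_a=N(a)/\Lambda'(a)$ by multipoint evaluation. ∎
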